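# A short proof of the Izzo–Samuelsson Kalm–Wold maximality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izzo, Samuelsson Kalm and Wold extended Wermer's maximality theorem to algebras generated by pluriharmonic functions on domains in $\mathbb C^n$. We prove their theorem in full by exhibiting explicit real bump functions in the algebra. The proof needs no stratification, no approximation theorem for totally real sets, and no plurisubharmonic approximation. It also computes the polynomial hull of the boundary graph.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C^n$ is a bounded domain with $C^1$ boundary $b\Omega$ and polynomially convex closure. The map $h=(h_1,\dots,h_N):\overline\Omega\to\mathbb C^N$ is continuous, and its components are pluriharmonic in $\Omega$.

For compact $S\subset\overline\Omega$, let $[z,h]_S$ be the uniform closure on $S$ of the polynomials in $z_1,\dots,z_n,h_1,\dots,h_N$. Put
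$$G(S)=\{(z,h(z)):z\in S\}\subset\mathbb C^n_z\times\mathbb C^N_w,\qquad A=[z,h]_{\overline\Omega}.$$
A hat denotes the polynomial hull.

An *analytic disc* is a nonconstant holomorphic map defined on the unit disc. Such a map embeds some smaller disc, so requiring embedded discs would not change Theorem 1. An *$h$-disc* is an analytic disc $\gamma$ in $\Omega$ for which $h\circ\gamma$ is holomorphic.

**Theorem 1** (Izzo–Samuelsson Kalm–Wold [ISW, Theorem 1.1]). *The following are equivalent.*

1. *$G(b\Omega)$ is polynomially convex.*
2. *$\widehat{G(b\Omega)}\setminus G(b\Omega)$ contains no analytic disc.*
3. *There is no $h$-disc.*
4. *$A=\{\varphi\in C(\overline\Omega):\varphi|_{b\Omega}\in[z,h]_{b\Omega}\}$.*

### Previous work

The theorem follows work of Wermer [W], Čirka [Č], Axler–Shields [AS], Izzo [I] and Samuelsson–Wold [SW]. Its known proof is divided between [SW] and [ISW] and has three parts.

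- For (3)⇒(4), the graph is stratified into totally real pieces using the forms $\bar\partial h_{i_1}\wedge\dots\wedge\bar\partial h_{i_d}$. The approximation theorem of Manne–Wold–Øvrelid [MWØ] is then applied stratum by stratum.
- For (4)⇒(1), one needs the polynomial convexity of $G(\overline\Omega)$. This is deduced from the Fornæss–Wiegerinck approximation theorem [FW] and the equality of plurisubharmonic and holomorphic hulls.
- For (1)⇒(3) and (2)⇒(1), the degeneracy loci of these forms are shown to be analytic across singular points. A second induction on dimension then produces an analytic set with a singular foliation.

Gorai and Mondal [GM] weakened the boundary regularity by using a stronger theorem on plurisubharmonic approximation, keeping the rest of this proof. Chi and Thien [CT] recently treated related graphs, built from conjugates of globally defined holomorphic maps with discrete fibres, again by stratification. I know of no other proof of Theorem 1.

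### What is new

Locally $h=g+\bar f$ with $f$ and $g$ holomorphic. The holomorphic function $\sum_j f_j(z)(w_j-g_j(z))$ equals $|f|^2$ on the graph. We use it to show that at an isolated zero of $f$, however degenerate, the bump function
$$\max(1-C|f|^2,\,0),$$
extended by zero, belongs to $A$ for large $C$. This replaces the stratification and the totally real approximation theorem by approximation on the real line. The gluing lemma needed for this step also proves that $G(\overline\Omega)$ is polynomially convex. Finally, considering all $h$-discs at once removes the second induction and the foliation.

The argument gives the following sharper statement, from which Theorem 1 is immediate.

**Theorem 2.** *Let $Z\subset\Omega$ be the union of the images of all $h$-discs, and let $Y=b\Omega\cup Z$. Then $Y$ is compact, and*
$$\widehat{G(b\Omega)}=G(Y),\qquad A=\{\varphi\in C(\overline\Omega):\varphi|_Y\in[z,h]_Y\}.$$

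For comparison, [ISW, Theorem 1.5] shows that a nontrivial hull contains the graph over some foliated analytic set. A description of $A$ of the above kind is indicated in the introduction of [SW].

## 2. Classical facts used

Besides the Stone–Weierstrass, Tietze and open mapping theorems, we use three textbook facts.

**(A) Oka–Weil** [H, Theorem 2.7.7]. A function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on that set.

**(B) Cousin I** [H, Lemma 2.7.4 and Theorem 5.5.1]. A polynomially convex compact set has arbitrarily small open neighbourhoods $D$, namely polynomial polyhedra, with the following property. If $D=D_1\cup D_2$ with $D_1,D_2$ open, then every holomorphic function on $D_1\cap D_2$ has the form $\alpha+\beta$ with $\alpha\in\mathcal O(D_1)$ and $\beta\in\mathcal O(D_2)$.

**(C) Discs in analytic sets.** Every non-isolated point of an analytic set lies on an analytic disc contained in that set. (Slice down to a curve and parametrize one branch; see [Ch, §6.1].)

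We also use the maximum principle: a holomorphic map of the disc whose Euclidean norm attains a maximum is constant.

By (C), *every point of a compact analytic set in $\mathbb C^n$ is isolated*. Indeed, otherwise choose a non-isolated point of largest norm. The disc through it given by (C) consists of non-isolated points, which contradicts the maximum principle.

## 3. The proof

We write $1_UF$ for the function equal to $F$ on $U$ and to $0$ off $U$.

**Lemma 1 (gluing).** *Let $K\subset\mathbb C^m$ be compact and polynomially convex, and let $U\subset\mathbb C^m$ be open. Let $F_1,F_2,\dots$ be holomorphic on an open set $O\supset K\cap\overline U$. Suppose that $F_k\to0$ locally uniformly on an open set $W$ with $K\cap bU\subset W\subset O$. Then there are polynomials $P_k$ with*
$$\sup_K|P_k-1_UF_k|\to0 .$$

*Proof.* The open sets
$$U_1=(O\cap U)\cup W,\qquad U_2=(\mathbb C^m\setminus\overline U)\cup W$$
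contain the compact sets $K\cap\overline U$ and $K\setminus U$ respectively, and $U_1\cap U_2=W$. Choose $D$ as in (B) with $K\subset D\subset U_1\cup U_2$, and put $D_i=D\cap U_i$.

Addition is a continuous linear surjection of Fréchet spaces
$$\mathcal O(D_1)\times\mathcal O(D_2)\to\mathcal O(D\cap W),$$
so it is open. Hence $F_k=\alpha_k+\beta_k$ on $D\cap W$, where $\alpha_k\to0$ in $\mathcal O(D_1)$ and $\beta_k\to0$ in $\mathcal O(D_2)$.

The functions $F_k-\alpha_k$ on $D_1$ and $\beta_k$ on $D_2$ together define a holomorphic function on $D$. It differs from $1_UF_k$ by $-\alpha_k$ on $K\cap U$ and by $\beta_k$ on $K\setminus U$. Both errors tend uniformly to $0$. By (A), we can approximate this holomorphic function within $1/k$ on $K$ by a polynomial $P_k$. ∎

**Lemma 2.** *The graph $X=G(\overline\Omega)$ is polynomially convex.*

*Proof.* Let $K=\widehat X$. Since $\overline\Omega$ is polynomially convex, $K\subset\overline\Omega\times\mathbb C^N$. Suppose that $K\ne X$. Then $w_j\ne h_j(z)$ somewhere on $K$, for some $j$. So for a suitable $c\in\mathbb C$, the function
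$$v(z,w)=\operatorname{Re}\big(c\,(w_j-h_j(z))\big)+|z|^2$$
satisfies $\max_Kv>\max_Xv$. Let $p=(a,b)$ maximize $v$ on $K$, and put
$$u(z,w)=v(z,w)-v(p)-|z-a|^2 .$$
Then $u(p)=0$, while $u<0$ on $X$ and on $K\cap\{z\ne a\}$. The quadratic terms cancel, so $u$ is pluriharmonic on $\Omega\times\mathbb C^N$. It is continuous on $\overline\Omega\times\mathbb C^N$.

There are an open ball $B$ centred at $a$, a simply connected domain $V\subset\Omega$, and a vector $\nu$ such that
$$(\overline\Omega\cap\overline B)+t\nu\subset V\quad\text{for all small }t>0 .$$
If $a\in\Omega$, take $\nu=0$ and two concentric balls. If $a\in b\Omega$, take $\nu$ to be the inner normal. Let $V$ be the part of $\Omega$ in a small cylinder about $a$ in which $\Omega$ is the region above a graph, and take $\overline B$ inside that cylinder.

Put $U=B\times\mathbb C^N$. Write $u=\operatorname{Re}H$ with $H$ holomorphic on $V\times\mathbb C^N$, and set
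$$F(z,w)=H(z+t\nu,w)-H(a+t\nu,b).$$
This function is holomorphic near $K\cap\overline U$, and $F(p)=0$. As $t\to0$, we have $\operatorname{Re}F\to u$ uniformly on $K\cap\overline U$. We may therefore fix $t>0$ so that $\operatorname{Re}F<0$ on the compact set $(X\cap\overline U)\cup(K\cap bU)$.

Apply Lemma 1 with $F_k=e^{kF}$ and $W=\{\operatorname{Re}F<0\}$. It gives polynomials with $P_k(p)\to1$ and $\sup_X|P_k|\to0$. This contradicts $p\in\widehat X$. ∎

**Lemma 3 (bump functions).** *Let $a\in\Omega\setminus Z$.*

*(i) Some neighbourhood of $a$ is disjoint from $Z$.*

*(ii) For every sufficiently small open ball $B$ centred at $a$, the algebra $A$ contains a real function that equals $1$ at $a$ and vanishes off $B$.*

*Proof.* On a ball $B_0\subset\Omega$ centred at $a$, write $h=g+\bar f$, where $f,g:B_0\to\mathbb C^N$ are holomorphic and $f(a)=0$. An analytic disc in $B_0$ is an $h$-disc exactly when $f$ is constant on it. Since $a\notin Z$, fact (C) shows that $a$ is an isolated zero of $f$. So every sufficiently small ball $B\Subset B_0$ centred at $a$ satisfies
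$$\delta:=\min_{bB}|f|^2>0 .$$

(i) Let $a'\in B$ satisfy $|f(a')|^2<\delta$. The analytic set $\{z\in B:f(z)=f(a')\}$ is compact, so $a'$ is isolated in it. Hence no $h$-disc passes through $a'$.

(ii) Let $\chi(s)=\max(1-|s|,0)$ for $s\in\mathbb R$. Its Gaussian regularizations
$$\chi_k(\lambda)=\sqrt{k/\pi}\int_{-1}^{1}\chi(s)\,e^{-k(\lambda-s)^2}\,ds$$
are entire and converge to $\chi$ uniformly on $\mathbb R$. On the sector $\Sigma=\{x+iy:x-1>|y|\}$ they tend to $0$ locally uniformly, because there
$$|\chi_k(x+iy)|\le\sqrt{k/\pi}\;e^{-k((x-1)^2-y^2)} .$$

Define a holomorphic function on $B_0\times\mathbb C^N$ by
$$Q(z,w)=\frac2\delta\sum_{j=1}^Nf_j(z)\big(w_j-g_j(z)\big).$$
Then $Q(z,h(z))=2|f(z)|^2/\delta$. This value is real, and it is at least $2$ when $z\in bB$. Thus $W=Q^{-1}(\Sigma)$ is an open neighbourhood of $G(bB)$.

By Lemma 2, we may apply Lemma 1 with $K=G(\overline\Omega)$, $U=B\times\mathbb C^N$ and $F_k=\chi_k\circ Q$. The resulting polynomials satisfy
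$$P_k(z,h(z))\longrightarrow 1_B(z)\,\chi\big(2|f(z)|^2/\delta\big)\quad\text{uniformly on }\overline\Omega .$$
The limit is the required function. ∎

**Proof of Theorem 2.** By Lemma 3(i), the set $\Omega\setminus Z$ is open, so $Y$ is compact.

*The hull.* Let $\varphi\in A$ and $\varepsilon>0$. If $\gamma$ is an $h$-disc, then its image lies in $Y$, and $(\varphi\circ\gamma,\varepsilon\gamma)$ is a nonconstant holomorphic map. By the maximum principle, $|\varphi|^2+\varepsilon^2|z|^2$ cannot attain its maximum over $Y$ at a point of $Z$. Letting $\varepsilon\to0$ gives
$$\max_Y|\varphi|=\max_{b\Omega}|\varphi|\qquad(\varphi\in A).\tag{$*$}$$
Hence $G(Y)\subset\widehat{G(b\Omega)}$.

Conversely, $\widehat{G(b\Omega)}\subset G(\overline\Omega)$ by Lemma 2. For $a\in\Omega\setminus Z$, Lemma 3(ii) gives a function in $A$ that equals $1$ at $a$ and $0$ on $b\Omega$. So $(a,h(a))\notin\widehat{G(b\Omega)}$.

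*The algebra.* By Lemma 3, the real functions in $A$ that vanish on $Y$ separate the points of $\Omega\setminus Z$ and have no common zero there. By the Stone–Weierstrass theorem for $C_0(\Omega\setminus Z)$, the algebra $A$ contains every continuous function on $\overline\Omega$ that vanishes on $Y$.

Now let $\varphi\in C(\overline\Omega)$ with $\varphi|_Y\in[z,h]_Y$, and let $\varepsilon>0$. Choose $q\in A$ with $|\varphi-q|\le\varepsilon$ on $Y$. Extend $(\varphi-q)|_Y$ to a function $r\in C(\overline\Omega)$ with $|r|\le\varepsilon$. Then $\varphi-q-r$ vanishes on $Y$, so $\varphi-r\in A$. Since $A$ is closed and $\varepsilon$ is arbitrary, $\varphi\in A$. The reverse inclusion is trivial. ∎

**Proof of Theorem 1.** If (3) holds, then $Y=b\Omega$. Theorem 2 gives (1) and (4), and (2) follows from (1).

If (3) fails, let $\gamma$ be an $h$-disc. By Theorem 2, $(\gamma,h\circ\gamma)$ is an analytic disc in $\widehat{G(b\Omega)}\setminus G(b\Omega)$, so (1) and (2) fail. The function $\operatorname{dist}(\cdot,b\Omega)$ vanishes on $b\Omega$ but not on $Z$. By $(*)$ it is not in $A$, so (4) fails. ∎

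## 4. Remarks

**Boundary regularity.** The proof of Lemma 2 needs only that $\Omega$ is locally the region above a continuous graph. The rest of the argument uses only the conclusion of Lemma 2. So Theorems 1 and 2 hold for every bounded domain for which $G(\overline\Omega)$ is polynomially convex. By the polynomial convexity result of [GM], this includes the domains considered there.

**Sources of the ideas.** Lemma 1 is the standard Cousin argument with estimates. Its combination with Gaussian approximation is the scheme used on totally real sets in [MWØ] and [SW, §2], following Manne. Here it is applied to the single function $Q$, so the graph need not be totally real at the point in question.

The use of $e^{kF}$ in Lemma 2 is a version of Rossi's local maximum principle [R], and inward translation is the device underlying [FW]. The level sets of $f$ appear in [SW] and [ISW]. Expressions of the form $\sum f_j(z)w_j$ are familiar in the study of hulls of graphs; see, for example, [CT].
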